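\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}

\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
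\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Regularity of the density of stationary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown, Lee, Obata and Ruan studied random compositions of dissipative perturbations of two conservative Anosov diffeomorphisms of $\TT^2$ with common cones and transverse unstable directions. They showed that the stationary SRB measure has a density $\rho\in L^2$. Under the same hypotheses we bound the singularities of $\rho$ by the mean dissipation $\eps$: both $\rho$ and $1/\rho$ lie in $L^{c/\eps}$, and $\rho$ is finite and positive outside a set of Hausdorff dimension at most $C\eps$. Both bounds have the optimal order in $\eps$, and $\rho$ can be unbounded on every open set. In contrast, for almost every member of a two-parameter family through any given system, $\rho$ is H\"older continuous and positive on the whole torus. The two bounds extend to random walks on closed surfaces near a conservative walk that is expanding on average in the past.
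\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random walk by diffeomorphisms can have an absolutely continuous stationary measure even when its generators preserve no common volume. If there are only finitely many generators, no noise is available to smooth the density. It is then natural to ask whether the density is bounded, positive or continuous.

\subsection{Prior results in homogeneous and smooth dynamics}

For a finitely supported Zariski dense walk by toral automorphisms, the only non-atomic stationary measure is Haar measure, by Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} and Benoist and Quint \cite{BQ}. On surfaces, Brown and Rodriguez Hertz \cite{BRH} proved that a hyperbolic ergodic stationary measure with random stable direction is finitely supported or SRB. Chung \cite{Ch} deduced equidistribution for conservative walks that are uniformly expanding on average.

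Brown, Lee, Obata and Ruan \cite{BLOR1} treated dissipative walks near a pair of conservative Anosov maps. Adapting a method of Tsujii \cite{Ts}, they proved that the stationary SRB measure has a density in $L^2$. In \cite{BLOR2} they obtained absolute continuity near conservative walks on surfaces that are expanding on average in the future and in the past.

DeWitt and Dolgopyat \cite{DD} found an essential spectral gap on Sobolev spaces of small index for coexpanding walks; see also \cite{DDZ}. Using this, B\'enard and Zhang \cite[Theorem 1.1]{BZ} showed that in the setting of \cite{BLOR2} the density lies in $H^s$ for some $s>0$. They also proved equidistribution without Ces\`aro averaging. To our knowledge $H^s$ is the best regularity known. For small $s$ it implies neither boundedness nor continuity.

\subsection{Overview of new results}

One might hope that the density in \cite{BLOR1} is always continuous and positive. We show that this is false, we determine up to constants how large the set of failure can be, and we prove that it is true for typical systems.

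The density at $x$ is a limit of averages of Jacobians over the backward walk from $x$. The obstruction to continuity is that this walk may stay on few points for a long time. Our key estimate, Proposition \ref{prop.key}, limits the number of starting points at which the averages converge slowly.

Its proof has three stages: positive dimension, growth of dimension through Bourgain's projection theorem, and a spectral gap. This scheme comes from \cite{BFLM} and B\'enard and He \cite{BH}, and was brought to walks by diffeomorphisms in \cite{BZ}. Here the second stage is carried out through a Lasota--Yorke inequality for an $L^q$ energy with $q$ close to $1$. The use of $L^q$ norms at all scales is in the spirit of Shmerkin \cite{Sh}. For typical systems, a transversality argument gives positive dimension at an exponential rate from every starting point. It plays the role of the parameter exclusion in Hochman's work \cite{Ho}.

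\subsection{Setting and statement of the main theorems}

Let $m$ be a smooth probability measure on $\TT^2$, and let $f,g$ be $C^2$ diffeomorphisms preserving $m$. We use the hypotheses of \cite{BLOR1}.
\begin{enumerate}
\item[\textbf{(C1)}] Both maps are Anosov, with splittings $E^s_f\oplus E^u_f$ and $E^s_g\oplus E^u_g$.
\item[\textbf{(C2)}] There are transverse continuous cone fields $\cC^u,\cC^s$ such that $Df$ and $Dg$ preserve and uniformly expand $\cC^u$, while $Df^{-1}$ and $Dg^{-1}$ preserve and uniformly expand $\cC^s$.
\item[\textbf{(C3)}] The lines $E^u_f(x)$ and $E^u_g(x)$ are distinct for all $x$.
\end{enumerate}
As in \cite{BLOR1}, \textbf{(C2)} is understood as a $C^1$-open condition: the closure of each cone is mapped into the interior of the next.

\begin{eg}[\cite{BLOR1}]\label{eg.linear}
The conditions hold for the automorphisms given by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}3&5\\1&2\end{smallmatrix}\right)$.
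\end{eg}

Let $\cU_f,\cU_g\subset\Diff^2(\TT^2)$ be disjoint neighborhoods of $f,g$, and let $\beta\in(0,\frac12]$. Call a probability measure $\mu$ \emph{$\beta$-balanced} if $\mu(\cU_f\cup\cU_g)=1$ and $\mu(\cU_f),\mu(\cU_g)\ge\beta$. For small neighborhoods, such a $\mu$ has a unique stationary SRB measure $\nu$, and Theorem A of \cite{BLOR1} states that $\nu\ll m$ with $d\nu/dm\in L^2(m)$.

\begin{dfn}
The \emph{dissipation} of $\mu$ is
\[
\eps=\eps(\mu)=\int\|\log\Jac h\|_\infty\,d\mu(h),
\]
where $\Jac$ is the Jacobian with respect to $m$. We put
\[
\rho(x)=\lim_{r\to0}\frac{\nu(B(x,r))}{m(B(x,r))},
\]
and we let $\Sing(\nu)$ be the set of points where this limit fails to exist in $(0,\infty)$.
\end{dfn}

If $\eps=0$ then $\nu=m$, so we assume $\eps>0$. Note that $\eps\to0$ as the neighborhoods shrink. We write $\mathcal H^\gamma_\infty$ for $\gamma$-dimensional Hausdorff content.

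\begin{ltheorem}\label{thm.A}
Assume \textbf{(C1)}--\textbf{(C3)} and fix $\beta\in(0,\frac12]$. There are $C^2$-neighborhoods $\cU_f,\cU_g$ and constants $C,c>0$ such that the following holds for every $\beta$-balanced $\mu$.
\begin{enumerate}
\item The measure $\nu$ is equivalent to $m$, and $\rho,1/\rho\in L^{c/\eps}(m)$.
\item $\dim_H\Sing(\nu)\le C\eps$.
\item For each $\gamma\in[C\eps,1]$ there are compact sets $X_1\subset X_2\subset\cdots$, disjoint from $\Sing(\nu)$, such that $\mathcal H^\gamma_\infty(\TT^2\setminus X_k)\to0$ and each $\rho|_{X_k}$ is H\"older continuous with exponent $c\gamma$.
\end{enumerate}
\end{ltheorem}

For typical systems there is no singular set at all. The line fields $E^u_f,E^u_g$ are orientable, because $f$ and $g$ are topologically conjugate to automorphisms \cite{Fr}. Let $\vartheta>0$ be the minimum of the sine of the angle between them, in the flat metric. Fix smooth vector fields $V_f,V_g$ within $\vartheta/4$ of unit vector fields spanning $E^u_f,E^u_g$. For small $t\in\RR^2$ put
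\[
\Theta_t(x)=x+t_1V_f(x)+t_2V_g(x).
\]
Let $h^t=h$ for $h\in\cU_f$ and $h^t=\Theta_t\circ h\circ\Theta_t^{-1}$ for $h\in\cU_g$. Let $\mu_t$ be the image of $\mu$ under $h\mapsto h^t$.

\begin{ltheorem}\label{thm.B}
Assume \textbf{(C1)}--\textbf{(C3)}, and fix $\beta\in(0,\frac12]$ and $d_0\in(1,2)$. There are $C^2$-neighborhoods $\cU_f,\cU_g$ and $t_0,\alpha>0$ with the following property. Let $\mu$ be $\beta$-balanced. For all $|t|<t_0$ outside a set of Hausdorff dimension at most $d_0$, the $\mu_t$-stationary SRB measure has a strictly positive $\alpha$-H\"older density on $\TT^2$.
\end{ltheorem}

Letting $t\to0$ along good parameters gives the following.

\begin{cor}
For a dense set of pairs $(\widehat f,\widehat g)\in\cU_f\times\cU_g$, the stationary SRB measure of $\frac12(\delta_{\widehat f}+\delta_{\widehat g})$ has a strictly positive H\"older density.
\end{cor}

The next result shows that exceptional parameters occur, and that items (1) and (2) of Theorem \ref{thm.A} cannot be improved beyond the values of the constants.

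\begin{ltheorem}\label{thm.C}
Let $f,g$ be automorphisms satisfying \textbf{(C1)}--\textbf{(C3)}, as in Example \ref{eg.linear}, and let $m$ be Haar measure. There are $C,c>0$ such that any $C^2$-neighborhoods of $f,g$ carry $\frac12$-balanced measures, with arbitrarily small $\eps>0$, for which:
\begin{enumerate}
\item $\rho\notin L^{C/\eps}(U)$ for every non-empty open set $U$;
\item $\rho=+\infty$ on a dense set of Hausdorff dimension at least $c\eps$.
\end{enumerate}
Property (1) also occurs for measures with four atoms.
\end{ltheorem}

Theorem \ref{thm.A} does not depend on uniform hyperbolicity. Let $M$ be a closed connected surface with a smooth probability measure $m$. Let $\cK\subset\Diff^2(M)$ be a Borel set on which $\|h\|_{C^2}$ and $\|h^{-1}\|_{C^2}$ are bounded. We give $\cK$ the $C^1$ topology, and probability measures on $\cK$ the corresponding weak-$*$ topology. Let $\mu_*$ be a probability measure on $\cK$, concentrated on maps preserving $m$, such that:
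\begin{enumerate}
\item[\textbf{(E1)}] for some $N_0$, $\ \inf_{x,\,\|v\|=1}\int\log\|Dh^{-1}(x)v\|\,d\mu_*^{*N_0}(h)>0$;
\item[\textbf{(E2)}] $m$ is ergodic for every convolution power of $\mu_*$.
\end{enumerate}
Condition \textbf{(E2)} is known to follow from \textbf{(E1)}, see \cite{Ch}, but we will not need this.

\begin{dfn}
A measure $\mu$ is \emph{$\kappa$-diffuse} if there is $K$ such that
\[
\mu^{*n}\{h: d(h^{-1}(x),y)<e^{-n}\}\le Ke^{-\kappa n}\qquad\text{for all }x,y\in M,\ n\ge0.
\]
\end{dfn}

\begin{ltheorem}\label{thm.D}
There are a weak-$*$ neighborhood $\cV$ of $\mu_*$ and constants $C,c>0$ such that every $\mu\in\cV$ has a unique absolutely continuous stationary probability measure $\nu$. It satisfies (1)--(3) of Theorem \ref{thm.A}, with $M$ in place of $\TT^2$, and also:
\begin{enumerate}
\item[(4)] if $\mu$ is $\kappa$-diffuse with $\kappa\in[C\eps,1]$, then $\rho$ is strictly positive and $c\kappa$-H\"older on $M$.
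\end{enumerate}
\end{ltheorem}

We do not determine the best H\"older exponent. We also do not know whether the density is continuous for an open and dense set of pairs.

\section{Preliminaries}

Sections 2--6 use the setting of Theorem \ref{thm.D}, with a Riemannian metric whose area is $m$. The measure $\mu$ ranges over a neighborhood $\cV$ of $\mu_*$, which we shrink finitely many times. The function $\eps(\mu)$ is continuous and vanishes at $\mu_*$, so it may be assumed as small as needed. Constants $C,c>0$ may change from line to line and do not depend on $\mu\in\cV$. While an integer $N$ is still to be chosen, only constants written $C_N$ may depend on it.

\subsection{The transfer operator and the backward walk}

Let $h_1,h_2,\dots$ be independent with law $\mu$. Put
\[
G_n=h_n^{-1}\circ\cdots\circ h_1^{-1},\qquad J_n=\Jac G_n .
\]
Define an operator $L$ on functions and an operator $P$ on measures by
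\[
L^n\varphi=\EE[J_n\cdot\varphi\circ G_n],\qquad P^n\sigma=\EE[(G_n)_*\sigma].
\]
Then $\mu*(\varphi m)=(L\varphi)m$. In particular $L$ preserves integrals and does not increase the $L^1$ norm.

Let $\|\varphi\|_{\Lip}$ be the sum of $\|\varphi\|_\infty$ and the Lipschitz constant. Fix $\Lambda\ge1$ such that $\|Dh^{\pm1}\|\le e^\Lambda$ on $\cK$ and $\|L\varphi\|_{\Lip}\le e^\Lambda\|\varphi\|_{\Lip}$. Choose $C_0\ge2$ with $e^{2u}\le1+C_0u$ on $[0,2\Lambda]$, and put $\beps=C_0\eps$. By independence, $\EE\|J_n\|_\infty^2\le e^{\beps n}$. The inequalities of Cauchy--Schwarz and Jensen give
\begin{equation}\label{eq.weights}
|L^n\varphi|^2\le e^{\beps n}\,\EE|\varphi\circ G_n|^2,\qquad e^{-\beps n}\le L^n1\le e^{\beps n}.
\end{equation}

\subsection{Other notation}

Let $\cG_N$ be the event that $\|\log\Jac h_j\|_\infty\le(\log2)/N$ for all $j\le N$. Then
\begin{equation}\label{eq.good}
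\PP(\cG_N^c)\le2N^2\eps,\qquad \tfrac12\le J_k\le2\ \text{ on }\cG_N\text{ for }k\le N.
\end{equation}

The $C^2$ bound gives a small radius $r(N)>0$ with the following property. The exponential map identifies $B(x,4r(N))$ with a disc in $T_xM\cong\RR^2$ in a $2$-bi-Lipschitz way, and on this disc
\begin{equation}\label{eq.lin}
G_N=\Gamma\circ A,\qquad A=DG_N(x),
\end{equation}
where $\Gamma$ is a $2$-bi-Lipschitz map from an ellipse into $M$.

For $0<r\le1$, let $\cQ_r$ be the Voronoi partition of a maximal $r$-separated subset of $M$. Its cells have diameter at most $2r$ and area comparable to $r^2$. A \emph{dyadic} number is an integer power of $2$. For dyadic $r$, let $\cD_r$ be the standard partition of $\RR^2$ into squares of side $r$. The mass of a measure $\lambda$ is written $|\lambda|$.

\section{The energies $\cE_r$ and $\Phi_D$}

Let $q=1+\theta$ with $0<\theta\le1$. For a finite positive measure $\lambda$ on $M$ or on $\RR^2$, put
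\[
\cE_r(\lambda)=r^{-2}\int\lambda(B(x,r))^q\,dx ,
\]
where $dx$ is area, and $r\le1$ in the case of $M$. For $0<D<2$ define
\[
\Phi_D(\lambda)=\sum_{r\le1}r^{-D\theta}\cE_r(\lambda)\ \text{ on }M,\qquad
W_D(\lambda)=\sum_{r>0}r^{-D\theta}\cE_r(\lambda)\ \text{ on }\RR^2 .
\]
Here and below, sums over scales run over dyadic numbers. These are the energies of nonlinear potential theory \cite{HW}. They are convex in $\lambda$.

\begin{lem}\label{lem.energy}
Let $\cQ$ be a countable partition of a set of full $\lambda$-measure into sets of diameter at most $Kr$. Suppose that each ball of radius $r$ meets at most $K$ of them. Then $\cE_r(\lambda)$ is comparable to $\sum_{Q\in\cQ}\lambda(Q)^q$, with constants depending only on $K$ and the ambient space.

Consequently $\cE_r(\lambda)$ changes by a bounded factor if $r$ changes by a bounded factor, if $\lambda$ is pushed forward by a $K$-bi-Lipschitz map, or if its mass is transported over distances at most $Kr$.
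\end{lem}

\begin{proof}
We have $\lambda(B(x,r))^q\le K\sum\lambda(Q)^q$, summed over the $Q$ that meet $B(x,r)$. Integrating gives one inequality.

Conversely, each $Q$ has a fixed proportion of its mass in some ball of radius $r/2$. Hence $\cE_r(\lambda|_Q)\ge c\lambda(Q)^q$, and we sum using $\sum_Q\lambda(B\cap Q)^q\le\lambda(B)^q$.

The first two consequences follow by using the same partition, or its image, on both sides. The third follows from the first, since the mass of $B(x,r)$ is transported into $B(x,(K+1)r)$.
\end{proof}

For a measure $\sigma$ on $M$, let $\sigma^{(r)}$ be obtained by spreading the mass of each cell of $\cQ_r$ uniformly over that cell. Lemma \ref{lem.energy} and H\"older's inequality give
\begin{equation}\label{eq.smooth}
\Big\|\frac{d\sigma^{(r)}}{dm}\Big\|_q^q\le Cr^{-2\theta}\cE_r(\sigma),\qquad
\cE_{r'}(\sigma^{(r)})\le
\begin{cases}C\cE_{r'}(\sigma),&r'\ge r,\\ C(r'/r)^{2\theta}\cE_r(\sigma),&r'\le r.\end{cases}
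\end{equation}

\section{Preparatory lemmas}

The results of this section are essentially known; compare \cite{Ch,DD,DDZ,BZ}. We prove them in the uniform form that we need.

\subsection{Expansion of vectors and of pairs of points}

\begin{lem}\label{lem.moment}
There is $s\in(0,\frac12)$ such that, for all $n$, all $x\ne y$ and all unit $v\in T_xM$,
\begin{align}
\EE\|DG_n(x)v\|^{-2s}&\le Ce^{-cn},\label{eq.moment}\\
\EE\,d(G_nx,G_ny)^{-2s}&\le Ce^{-cn}d(x,y)^{-2s}+C.\label{eq.pair}
\end{align}
\end{lem}

\begin{proof}
The variable $F=\log\|DG_{N_0}(x)v\|$ is bounded, continuous in the letters, and uniformly Lipschitz in $(x,v)$. By \textbf{(E1)}, $\EE F\ge c$ for $\mu$ near $\mu_*$. Thus $\EE e^{-2sF}\le1-2sc+Cs^2<1$ for small $s$. Independence gives \eqref{eq.moment}.

Choose $N$ so that the left side of \eqref{eq.moment} at time $N$ is at most $\frac14$. By \eqref{eq.lin}, $\EE\,d(G_Nx,G_Ny)^{-2s}\le\frac12d(x,y)^{-2s}$ when $d(x,y)<r(N)$. For the remaining pairs this expectation is bounded. Iteration gives \eqref{eq.pair}.
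\end{proof}

\subsection{Non-concentration of the contracted direction}

\begin{lem}\label{lem.direction}
There is $\kappa_0\in(0,1]$ such that, for all $N$, all unit $v\in T_xM$ and all $u>0$,
\[
\PP\big(\cG_N\text{ holds and }\|DG_N(x)v\|\le u\|DG_N(x)\|\big)\le Cu^{\kappa_0}.
\]
\end{lem}

\begin{proof}
Let $w\perp v$ be a unit vector and put $A_k=DG_k(x)$. The sine of the angle between $A_kv$ and $A_kw$ is
\[
\alpha_k=\frac{J_k(x)}{\|A_kv\|\,\|A_kw\|}.
\]
By \eqref{eq.good}, \eqref{eq.moment} and Cauchy--Schwarz, $\EE[\alpha_k^s;\cG_N]\le Ce^{-ck}$ for $k\le N$. So, outside a subset of $\cG_N$ of probability at most $Ce^{-cj/2}$, we have $\alpha_k\le e^{-ck/(2s)}$ for $j\le k\le N$. In that case $\sum_{k<N}\alpha_k\le j+C$.

From time $k$ to time $k+1$, the quantity $\log(\|A_kw\|/\|A_kv\|)$ changes by at most $C\alpha_k$. Hence, outside the same subset,
\[
\|A_N\|\le\|A_Nv\|+\|A_Nw\|\le e^{C(j+1)}\|A_Nv\|.
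\]
For small $u$, take the largest $j$ with $e^{C(j+1)}<1/u$. For other $u$ the claim is trivial.
\end{proof}

\subsection{Decay in $L^2$}

\begin{prop}\label{prop.gap}
There is $c_1\in(0,1]$ such that $\|L^n\varphi\|_2\le Ce^{-c_1n}\|\varphi\|_{\Lip}$ whenever $\int\varphi\,dm=0$.
\end{prop}

\begin{proof}
With $s$ from Lemma \ref{lem.moment}, put
\[
[\varphi]_U^2=\iint_{U\times U}\frac{|\varphi(x)-\varphi(y)|^2}{d(x,y)^{2+2s}}\,dx\,dy,\qquad
\|\varphi\|_{H^s}=[\varphi]_M+\|\varphi\|_2 .
\]
We use three standard facts. The space $H^s(M)$ embeds compactly in $L^2$. The quantity $[\varphi]^2_{\RR^2}$ is a constant multiple of $\int|\xi|^{2s}|\widehat\varphi|^2$. Finally, if $\chi$ is Lipschitz and compactly supported in an open set $U\subset\RR^2$, then
\[
[\chi\varphi]^2_{\RR^2}\le2\|\chi\|_\infty^2[\varphi]_U^2+C'\|\varphi\|^2_{L^2(U)},
\]
where $C'$ depends only on $s$, $\|\chi\|_{\Lip}$ and the distance from the support of $\chi$ to $\partial U$.

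\emph{Step 1.} We show that, for some $N$ and all $\mu$ near $\mu_*$,
\begin{equation}\label{eq.LYH}
\|L^N\varphi\|_{H^s}\le\tfrac14\|\varphi\|_{H^s}+C_N\|\varphi\|_2 .
\end{equation}
Put $\psi=\EE[J_N\,\varphi\circ G_N;\cG_N]$. Each operator $\varphi\mapsto J_N\,\varphi\circ G_N$ has norm at most $C_N$ on $H^s$. Thus $\|L^N\varphi-\psi\|_{H^s}\le C_N\eps\|\varphi\|_{H^s}$.

Take a maximal $r(N)$-separated set $\{x_i\}$ and put $U_i=B(x_i,4r(N))$. Let $0\le\chi_i\le1$ be a Lipschitz cutoff, equal to $1$ on $B(x_i,2r(N))$ and supported in $B(x_i,3r(N))$. Apply \eqref{eq.lin} at $x_i$ to write
\[
\chi_i\psi=\EE[u\circ A;\cG_N],\qquad u=\big((\chi_iJ_N)\circ A^{-1}\big)\cdot(\varphi\circ\Gamma).
\]
On $\cG_N$, the third fact gives
\[
[u]^2_{\RR^2}\le C[\varphi]^2_{G_NU_i}+C_N\|\varphi\|^2_{L^2(G_NU_i)}.
\]
Write $\xi'=(A^{T})^{-1}\xi$. By Cauchy--Schwarz,
\[
|\xi|^{2s}|\widehat{\chi_i\psi}(\xi)|^2\le
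\EE\Big[\frac{|\xi|^{2s}}{|\det A|\,|\xi'|^{2s}};\cG_N\Big]\
\EE\Big[\frac{|\xi'|^{2s}|\widehat u(\xi')|^2}{|\det A|};\cG_N\Big].
\]
In dimension two, $|\xi'|=|A\xi^\perp|/|\det A|$. So the first factor is at most $Ce^{-cN}$, by \eqref{eq.moment}. Integrating in $\xi$ yields $[\chi_i\psi]^2_{\RR^2}\le Ce^{-cN}\EE[[u]_{\RR^2}^2;\cG_N]$.

The sets $G_NU_i$ have the same bounded multiplicity as the $U_i$. Any two points at distance less than $r(N)$ lie in a common $B(x_i,2r(N))$. Summing over $i$ therefore gives
\[
[\psi]_M^2\le Ce^{-cN}[\varphi]^2_M+C_N\|\varphi\|_2^2.
\]
Choose $N$ large and then $\cV$ small to obtain \eqref{eq.LYH}.

\emph{Step 2.} Let $L_*$ be the operator of $\mu_*$. It is an average of unitary operators of $L^2$. By \eqref{eq.LYH} and Hennion's theorem \cite{Hen}, its essential spectral radius on $H^s$ is less than $1$.

Suppose $L_*\varphi=z\varphi$ with $0\ne\varphi\in H^s$ and $|z|\ge1$. Strict convexity of $L^2$ gives $|z|=1$ and $\varphi\circ h^{-1}=z\varphi$ for $\mu_*$-almost every $h$. By ergodicity $|\varphi|$ is constant. So each $\varphi^j$ lies in $H^s$ and is an eigenfunction for $z^j$. There are only finitely many eigenvalues of modulus one, so $z$ is a root of unity. Then \textbf{(E2)} shows that $\varphi$ is constant.

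Hence there is $\omega\in(\frac14,1)$ such that $\|L_*^{jN}\varphi\|_2\le C\omega^j\|\varphi\|_{H^s}$ for all $\varphi$ of zero mean.

\emph{Step 3.} We perturb as in \cite{KL}. For fixed $\varphi$ and $n$, the function $L^n\varphi\in L^2$ depends continuously on $\mu$. By compactness, this holds uniformly on the unit ball of $H^s$. Given $j_0$, we may thus shrink $\cV$ so that $\|L^{jN}\varphi\|_2\le2C\omega^j\|\varphi\|_{H^s}$ for $j\le j_0$ and $\varphi$ of zero mean. Iterating \eqref{eq.LYH} gives
\[
\|L^{j_0N}\varphi\|_{H^s}\le(4^{-j_0}+C'j_0\omega^{j_0})\|\varphi\|_{H^s},
\]
with $C'$ independent of $j_0$. For large $j_0$ the factor is less than $\frac12$. Since $\|\varphi\|_{H^s}\le C\|\varphi\|_{\Lip}$, the proposition follows.
\end{proof}

\section{A Lasota--Yorke inequality for the energy}

In this section constants may also depend on a compact interval $I\subset(0,2)$.

\begin{prop}\label{prop.energy}
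There are $\theta\in(0,1]$, $N\ge1$ and a neighborhood $\cV$ such that, for all $\mu\in\cV$, all $D\in I$ and all finite positive measures $\lambda$ on $M$,
\[
\Phi_D(P^N\lambda)\le\tfrac12\Phi_D(\lambda)+C_N|\lambda|^q .
\]
\end{prop}

\subsection{Projections}

We use Bourgain's projection theorem \cite{Bo}, in the form given by He \cite[Theorem 1]{He}. Write $\mathcal N_\delta$ for the covering number by $\delta$-balls. For a line $e$, let $\pi_e$ be the orthogonal projection with kernel $e$.

\begin{theorem}[\cite{Bo,He}]\label{thm.bourgain}
Given $D\in(0,2)$ and $\kappa>0$, there is $\chi\in(0,1)$ such that the following holds for small $\delta$. Let $S$ be a subset of the unit disc and $\tau$ a probability measure on $\RR P^1$. Assume that $\mathcal N_\delta(S)\ge\delta^{-D+\chi}$ and that, for all $r\ge\delta$, $x$ and $e$,
\[
\mathcal N_\delta(S\cap B(x,r))\le\delta^{-\chi}r^\kappa\mathcal N_\delta(S),\qquad \tau(B(e,r))\le\delta^{-\chi}r^\kappa .
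\]
Then, for $e$ outside a set of $\tau$-measure at most $\delta^\chi$, every $S'\subset S$ with $\mathcal N_\delta(S')\ge\delta^\chi\mathcal N_\delta(S)$ satisfies $\mathcal N_\delta(\pi_eS')\ge\delta^{-D/2-\chi}$.
\end{theorem}

Fix a constant $C_1$. In the next two lemmas $\delta$ is a sufficiently small dyadic number, and $\tau$ is a measure on $\RR P^1$ with
\begin{equation}\label{eq.tau}
|\tau|\le1,\qquad\tau(B(e,r))\le C_1r^{\kappa_0}\quad\text{for all }e\text{ and }r\ge\delta .
\end{equation}
Let $\cT_e$ be the partition of $\RR^2$ into strips of width $\delta$ parallel to $e$, one of which has the origin on its boundary. The two cases in the next proof correspond to the subcritical and supercritical estimates of \cite{BH}.

\begin{lem}\label{lem.heavy}
There is $\eta\in(0,1)$ with the following property for all $D\in I$. Let $\lambda$ be a measure on $[0,1)^2$ with $\lambda(B(x,r))\le r^D$ for all $x$ and $r\ge\delta$. Let $H_e$ be the union of the strips $T\in\cT_e$ with $\lambda(T)>\delta^{D/2+\eta}$. Then
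\[
\int\lambda(H_e)\,d\tau(e)\le\delta^\eta|\lambda| .
\]
\end{lem}

\begin{proof}
If the statement holds for $(D,\eta)$, it holds for smaller $\eta$. It also holds for $(D',\eta/2)$ when $|D'-D|\le\eta/4$, as one sees by applying it to $\delta^{\eta/4}\lambda$. By compactness we may therefore fix $D$.

Take $\chi$ from Theorem \ref{thm.bourgain} with $\kappa=\min(\kappa_0,D)$, and put $\eta=\kappa_0\chi/40$. Note that $|\lambda|\le1$, and that $H_e$ consists of at most $|\lambda|\delta^{-D/2-\eta}$ strips.

\emph{Case 1: $|\lambda|\le\delta^{\chi/4}$.} Suppose that $e$ and $e'$ make an angle at least $\delta^{\chi/8}$. The intersection of two strips in these directions is covered by $C\delta^{-\chi/8}$ balls of radius $\delta$. Hence
\[
\lambda(H_e\cap H_{e'})\le C|\lambda|^2\delta^{-2\eta-\chi/8}\le C|\lambda|\delta^{\chi/8-2\eta}.
\]
By Cauchy--Schwarz and \eqref{eq.tau},
\[
\Big(\int\lambda(H_e)\,d\tau\Big)^2\le|\lambda|\iint\lambda(H_e\cap H_{e'})\,d\tau\,d\tau
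\le C|\lambda|^2\big(\delta^{\kappa_0\chi/8}+\delta^{\chi/8-2\eta}\big).
\]
This is at most $\delta^{2\eta}|\lambda|^2$.

\emph{Case 2: $|\lambda|>\delta^{\chi/4}$.} We may assume $|\tau|\ge\delta^\eta$. Then $\tau/|\tau|$ satisfies the hypothesis of Theorem \ref{thm.bourgain}.

Discard the squares of $\cD_\delta$ of mass less than $\delta^4$. Sort the others into $O(\log\frac1\delta)$ classes, so that masses within a class differ by a factor at most $2$. Discard the classes of total mass less than $\delta^{\chi/2}$. Altogether we have discarded mass at most $\delta^{2\eta}|\lambda|$.

Let $S$ be the union of the squares in a remaining class. The hypothesis on $\lambda$ gives, for $r\ge\delta$,
\[
\mathcal N_\delta(S)\ge c\delta^{-D+\chi/2},\qquad
\mathcal N_\delta(S\cap B(x,r))\le C\delta^{-\chi/2}r^D\mathcal N_\delta(S).
\]
So Theorem \ref{thm.bourgain} applies to a translate of $S$. Let $S'$ be the union of the squares of $S$ that meet $H_e$. Then
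\[
\mathcal N_\delta(\pi_eS')\le C\delta^{-D/2-\eta}<\delta^{-D/2-\chi}.
\]
Therefore $\lambda(S')\le C\delta^\chi\lambda(S)$ for $e$ outside a set of $\tau$-measure at most $\delta^\chi$. Summing over the classes, we get $\int\lambda(H_e)\,d\tau\le(C\delta^\chi+\delta^{2\eta})|\lambda|\le\delta^\eta|\lambda|$.
\end{proof}

From now on $\theta=\eta/2$. The next lemma requires no non-concentration hypothesis on $\lambda$.

\begin{lem}\label{lem.Lq}
For $D\in I$ and every finite measure $\lambda$ on $[0,1)^2$,
\[
\int\sum_{T\in\cT_e}\lambda(T)^q\,d\tau(e)\le\delta^{\theta(D+\eta)/2}\sum_{\delta\le r\le1}r^{-D\theta}\sum_{Q\in\cD_r}\lambda(Q)^q .
\]
\end{lem}

\begin{proof}
Let $Q_r(x)\in\cD_r$ be the square containing $x$, and put
\[
F(x)=\max_{\delta\le r\le1}r^{-D}\lambda(Q_r(x)).
\]
The double sum in the statement is at least $\int F^\theta d\lambda$. Let $\lambda_k$ be the restriction of $\lambda$ to $\{2^k\le F<2^{k+1}\}$. Since $|\lambda|\le F\le\delta^{-2}|\lambda|$, only $O(\log\frac1\delta)$ of these measures are non-zero.

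For $Q\in\cD_r$ with $\delta\le r\le1$ we have $\lambda_k(Q)\le2^{k+1}r^D$. So Lemma \ref{lem.heavy} applies to $\lambda_k/(C2^k)$. Treating separately the strips outside and inside the corresponding set $H_e$, we obtain
\[
\int\sum_T\lambda_k(T)^q\,d\tau\le C2^{k\theta}\big(\delta^{\theta(D/2+\eta)}+\delta^\eta\big)|\lambda_k|
\le C\delta^{\theta(D/2+\eta)}\int F^\theta d\lambda_k .
\]
The last step uses $\theta(D/2+\eta)\le\eta$. Finally, $\lambda(T)^q\le C\log(1/\delta)\sum_k\lambda_k(T)^q$, and $C\log(1/\delta)\le\delta^{-\theta\eta/2}$ for small $\delta$.
\end{proof}

\subsection{Contraction by the derivative}

\begin{lem}\label{lem.linear}
For every $\zeta>0$ there is $N$ such that, for all $\mu\in\cV$, $x\in M$, $D\in I$ and finite measures $\lambda$ on $T_xM$,
\[
\EE[W_D(A_*\lambda);\cG_N]\le\zeta W_D(\lambda),\qquad\text{where }A=DG_N(x).
\]
\end{lem}

\begin{proof}
Let $e(A)$ be a direction most contracted by $A$. Let $\delta(A)$ be the dyadic number with $\delta(A)\le(\|A\|\|A^{-1}\|)^{-1}<2\delta(A)$. Fix a small dyadic $\delta$ and consider the event $\Omega_\delta=\cG_N\cap\{\delta(A)=\delta\}$. On it, the singular values of $A$ are comparable to $\delta^{-1/2}$ and $\delta^{1/2}$.

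Let $\tau$ be the image of $\PP|_{\Omega_\delta}$ under $e(A)$. If a unit vector $v$ makes an angle at most $r$ with $e(A)$, where $r\ge\delta$, then $\|Av\|\le3r\|A\|$. By Lemma \ref{lem.direction}, $\tau$ satisfies \eqref{eq.tau} with $C_1$ independent of $N$ and $\delta$.

Cut each square $S\in\cD_R$ by the rescaled copy of $\cT_{e(A)}$, whose strips $T$ have width $\delta R$. The sets $A(S\cap T)$ satisfy the hypothesis of Lemma \ref{lem.energy} at scale $\delta^{1/2}R$, with an absolute constant. Hence on $\Omega_\delta$,
\[
W_D(A_*\lambda)\le C\delta^{-D\theta/2}\sum_RR^{-D\theta}\sum_{S\in\cD_R}\sum_T\lambda(S\cap T)^q .
\]
Apply Lemma \ref{lem.Lq} in each $S$, after rescaling. This gives
\begin{align*}
\EE[W_D(A_*\lambda);\Omega_\delta]&\le C\delta^{\theta\eta/2}\sum_R\ \sum_{\delta R\le r\le R}r^{-D\theta}\sum_{Q\in\cD_r}\lambda(Q)^q\\
&\le C\delta^{\theta\eta/2}\log(1/\delta)\,W_D(\lambda).
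\end{align*}
Choose $\delta_1$, independent of $N$, so that the sum over $\delta\le\delta_1$ is at most $\frac\zeta2W_D(\lambda)$.

On $\cG_N\cap\{\delta(A)>\delta_1\}$ we have $\|A^{\pm1}\|^2\le2/\delta_1$, so $W_D(A_*\lambda)\le C(\delta_1)W_D(\lambda)$. By \eqref{eq.moment}, this event has probability at most $C(\delta_1)e^{-cN}$. It remains to take $N$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.energy}]
Let $Y_i$ be the cells of $\cQ_{r(N)}$, with centers $x_i$. Put $A_i=DG_N(x_i)$ and $\lambda_i=\lambda|_{Y_i}$, and view $\lambda_i$ also as a measure on $T_{x_i}M$.

A ball of radius $r\le e^{-\Lambda N}r(N)$ meets at most $C$ of the sets $G_NY_i$. The larger scales contribute at most $C_N|\lambda|^q$ to $\Phi_D$. By \eqref{eq.lin} and Lemma \ref{lem.energy},
\[
\Phi_D((G_N)_*\lambda)\le C\sum_iW_D((A_i)_*\lambda_i)+C_N|\lambda|^q .
\]
Since $\sum_i\lambda_i(B)^q\le\lambda(B)^q$, we also have $\sum_iW_D(\lambda_i)\le C\Phi_D(\lambda)+C|\lambda|^q$.

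On $\cG_N$ we use these bounds and Lemma \ref{lem.linear}. On $\cG_N^c$ we use the bi-Lipschitz bound $\Phi_D((G_N)_*\lambda)\le C_N\Phi_D(\lambda)$. Convexity and \eqref{eq.good} give
\[
\Phi_D(P^N\lambda)\le(C\zeta+C_N\eps)\Phi_D(\lambda)+C_N|\lambda|^q .
\]
Choose first $\zeta$, then $N$, and then $\cV$.
\end{proof}

\section{Regularity of the stationary density}

\subsection{A key estimate}

\begin{prop}\label{prop.key}
There are $a,b\in(0,1]$ and a neighborhood $\cV$ with the following property. Let $\mu\in\cV$, let $\sigma$ be a probability measure on $M$, and let $\varphi$ be Lipschitz with zero mean. Then for all $n\ge0$,
\[
\int|L^n\varphi|\,d\sigma\le Ce^{\beps n}\Delta^a\|\varphi\|_{\Lip},\qquad\text{where }\Delta=\sup_x\sigma(B(x,e^{-bn})).
\]
\end{prop}

\begin{proof}
Assume $\|\varphi\|_{\Lip}=1$. Put $\gamma_1=c_1/(2\Lambda)$, and take $\theta,N$ from Proposition \ref{prop.energy} for $I=[2s,2-\gamma_1]$. Fix numbers
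\[
2s=D_0<D_1<\dots<D_{i_*}=2-\gamma_1
\]
with increments at most $1/(4\Lambda N)$. Define
\[
r_i=\Delta^{2^{-i}},\qquad j_i=\big\lceil(D_{i+1}-D_i)\theta\log_2(1/r_i)\big\rceil,\qquad
\ell=\Big\lfloor\frac{\log(1/r_{i_*})}{2\Lambda}\Big\rfloor .
\]
Then $Nj_i\le N+\log(1/r_i)/(2\Lambda)$. Since $\Delta\ge ce^{-2bn}$, the number
\[
n_0=n-\ell-N\sum_{i<i_*}j_i
\]
is at least $n-4bn-C$. The proposition is trivial for bounded $n$. Taking $b\le\frac1{10}$, we may thus assume $n_0\ge n/2$.

Put $\sigma_0=P^{n_0}\sigma$ and $\sigma_{i+1}=P^{Nj_i}\sigma_i$. We claim that, for $0\le i\le i_*$,
\begin{equation}\label{eq.regular}
\cE_r(\sigma_i)\le Cr^{D_i\theta}\qquad\text{for all }r\in[r_i,1].
\end{equation}

\emph{Positive dimension.} If $b$ is small, \eqref{eq.pair} gives $\EE\,d(G_{n_0}x,G_{n_0}y)^{-2s}\le C$ whenever $d(x,y)\ge e^{-bn}$. The other pairs have $\sigma\otimes\sigma$-measure at most $\Delta$. So for $r\in[\Delta,1]$, by convexity and Markov's inequality,
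\[
\sum_{Q\in\cQ_r}\sigma_0(Q)^2\le\EE\,(\sigma\otimes\sigma)\{d(G_{n_0}x,G_{n_0}y)\le2r\}\le\Delta+Cr^{2s}\le Cr^{2s}.
\]
By Jensen's inequality, $\sum\sigma_0(Q)^q\le(\sum\sigma_0(Q)^2)^\theta$. This proves \eqref{eq.regular} for $i=0$.

\emph{Growth of dimension.} Assume \eqref{eq.regular} for some $i<i_*$. By \eqref{eq.smooth},
\[
\Phi_{D_{i+1}}(\sigma_i^{(r_i)})\le Cr_i^{-(D_{i+1}-D_i)\theta}\le C2^{j_i}.
\]
Applying Proposition \ref{prop.energy} $j_i$ times gives $\Phi_{D_{i+1}}(P^{Nj_i}\sigma_i^{(r_i)})\le C$. The measure $\sigma_{i+1}$ is obtained from $P^{Nj_i}\sigma_i^{(r_i)}$ by transporting mass over distances at most $2r_ie^{\Lambda Nj_i}\le Cr_{i+1}$. Lemma \ref{lem.energy} now gives \eqref{eq.regular} for $i+1$.

\emph{Use of the spectral gap.} Write $r=r_{i_*}$, $\sigma'=\sigma_{i_*}=P^{n-\ell}\sigma$ and $\psi=L^\ell\varphi$. Let $p=q/\theta\ge2$ be the exponent conjugate to $q$. By \eqref{eq.smooth} and \eqref{eq.regular}, the density of $(\sigma')^{(r)}$ has $L^q$ norm at most $Cr^{-\gamma_1/p}$.

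By the choice of $\ell$, \eqref{eq.weights} and Proposition \ref{prop.gap},
\[
\|\psi\|_{\Lip}\le r^{-1/2},\qquad\|\psi\|_\infty\le e^{\beps\ell/2},\qquad\|\psi\|_2\le Cr^{\gamma_1}.
\]
Interpolation gives $\|\psi\|_p\le Ce^{\beps\ell/2}r^{2\gamma_1/p}$. Therefore
\[
\int|\psi|\,d\sigma'\le2r^{1/2}+\int|\psi|\,d(\sigma')^{(r)}\le Ce^{\beps\ell/2}r^{\gamma_1/p}.
\]
Using \eqref{eq.weights} once more,
\[
\Big(\int|L^n\varphi|\,d\sigma\Big)^2\le e^{\beps(n-\ell)}\int|\psi|^2d\sigma'\le Ce^{\beps n}r^{\gamma_1/p}.
\]
The proposition follows with $a=2^{-i_*-1}\gamma_1/p$.
\end{proof}

\subsection{Conclusion of the proofs of Theorems \ref{thm.D} and \ref{thm.A}}

\begin{proof}[Proof of Theorem \ref{thm.D}]
Put $\psi_n=L^{n+1}1-L^n1=L^n(L1-1)$. The function $L1-1$ has zero mean and bounded Lipschitz norm. By Proposition \ref{prop.gap}, $L^n1$ converges in $L^2$ to a stationary density $\rho$, and
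\[
\|\rho-L^n1\|_2\le Ce^{-c_1n}.
\]
By approximation, $L^n\varphi\to\rho\int\varphi\,dm$ in $L^1$ for every $\varphi\in L^1$. This gives uniqueness.

\emph{Item (1).} Assume $\beps\le c_1/2$. By \eqref{eq.weights} and Chebyshev's inequality,
\[
m\{\rho>2e^{\beps n}\}+m\{\rho<\tfrac12e^{-\beps n}\}\le Ce^{-2(c_1-\beps)n}\le Ce^{-c_1n}.
\]
Hence $\rho$ and $1/\rho$ belong to $L^{c_1/(2\beps)}$.

\emph{Items (2) and (3).} Let $16\beps/(ab)\le\gamma\le1$ and put $\alpha=ab\gamma/8$, so that $\beps\le\alpha/2$. Consider the set
\[
Z_n=\{|\psi_n|>e^{-\alpha n}\}.
\]
Suppose that it contains $K$ points which are $2e^{-bn}$-separated. Proposition \ref{prop.key}, applied to the uniform measure on these points, gives $e^{-\alpha n}\le Ce^{\beps n}K^{-a}$. Thus $Z_n$ is covered by $Ce^{b\gamma n/4}$ balls of radius $2e^{-bn}$.

Let $Z_n^+$ be the open $e^{-bn/2}$-neighborhood of $Z_n$, and put $X_k=M\setminus\bigcup_{n\ge k}Z_n^+$. Then
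\[
\mathcal H^\gamma_\infty(M\setminus X_k)\le C\sum_{n\ge k}e^{-b\gamma n/4}\longrightarrow0 .
\]

Let $x\in X_k$, $n\ge k$ and $0<r\le1$. The ball $B(x,r)$ can meet $Z_n$ only if $r>e^{-bn/2}$. Since $\|\psi_n\|_\infty\le Ce^{\beps n}$, we get
\begin{equation}\label{eq.average}
\frac1{m(B(x,r))}\int_{B(x,r)}|\psi_n|\,dm\le e^{-\alpha n}+Ce^{\beps n}e^{bn}m(Z_n)\le Ce^{-\alpha n}.
\end{equation}
On $X_k$ the sequence $L^n1$ converges uniformly to a function $\widetilde\rho$, with $|\widetilde\rho-L^n1|\le C_\gamma e^{-\alpha n}$ for $n\ge k$. Recall that $\|L^n1\|_{\Lip}\le e^{\Lambda n}$. By \eqref{eq.average}, the mean of $|\rho-\widetilde\rho(x)|$ over $B(x,r)$ is at most $C_\gamma e^{-\alpha n}+e^{\Lambda n}r$. So the limit defining $\rho(x)$ exists and equals $\widetilde\rho(x)$.

For $x,y\in X_k$ and $n\ge k$ we now have
\begin{equation}\label{eq.holder}
\rho(x)\ge e^{-\beps n}-C_\gamma e^{-\alpha n},\qquad
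|\rho(x)-\rho(y)|\le e^{\Lambda n}d(x,y)+2C_\gamma e^{-\alpha n}.
\end{equation}
The first bound is positive for large $n$, because $\alpha>\beps$. Optimizing the second over $n$ shows that $\rho|_{X_k}$ is H\"older with exponent $\alpha/(\Lambda+\alpha)\ge c\gamma$. This proves (3). It also shows that $\mathcal H^\gamma_\infty(\Sing(\nu))=0$, and the smallest allowed $\gamma$ gives (2).

\emph{Item (4).} Put $\alpha=ab\kappa/8$ and assume $\beps\le\alpha/2$. Let $j=\lfloor bn/2\rfloor$, so that $e^{-b(n-j)}\le e^{-j}$. For every $x$, the measure $P^j\delta_x$ gives mass at most $Ke^{-\kappa j}$ to each ball of radius $e^{-j}$. By \eqref{eq.weights} and Proposition \ref{prop.key},
\[
|\psi_n(x)|^2\le e^{\beps j}\|\psi_{n-j}\|_\infty\int|\psi_{n-j}|\,dP^j\delta_x\le Ce^{2\beps n}K^ae^{-a\kappa j}.
\]
Hence $\|\psi_n\|_\infty=O(e^{-\alpha n})$. So \eqref{eq.holder} holds on all of $M$, with a constant depending on $K$ and $\kappa$, and (4) follows.
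\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Let $\cK$ be a fixed small $C^2$-neighborhood of $\{f,g\}$. Let $\mu_*=w\delta_f+(1-w)\delta_g$ with $w\in[\beta,1-\beta]$. Condition \textbf{(E2)} holds because every power of $f$ is ergodic.

By \textbf{(C3)}, each unit vector $v$ makes a definite angle with $E^u_f$ or with $E^u_g$. So there is $k$, independent of $v$, such that $Df^{-k}v$ or $Dg^{-k}v$ lies in $\cC^s$. The first time $T$ at which $DG_Tv\in\cC^s$ therefore has expectation at most $k\beta^{-k}$. By \textbf{(C2)}, $\log\|DG_nv\|\ge cn-C(T+1)$. Taking expectations gives \textbf{(E1)}.

These measures $\mu_*$ form a compact segment, which is covered by finitely many neighborhoods given by Theorem \ref{thm.D}. If $\cU_f,\cU_g$ are small, these neighborhoods contain every $\beta$-balanced measure. Thus all of Theorem \ref{thm.D}, and Proposition \ref{prop.key}, hold for $\beta$-balanced measures with uniform constants. Finally, the SRB measure is absolutely continuous by \cite[Theorem A]{BLOR1}, so it is the measure $\nu$ of Theorem \ref{thm.D}.
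\end{proof}

\section{H\"older continuity for almost every parameter}

We now work on $\TT^2$ with the flat metric, enlarging $\Lambda$ if necessary. The change of metric does not affect diffuseness. We take $\cU_f,\cU_g$ and $t_0$ so small that every $\mu_t$ is covered by the proof of Theorem \ref{thm.A}. We will show that $\mu_t$ is typically $\kappa$-diffuse, for a $\kappa$ that does not deteriorate as the neighborhoods shrink.

\subsection{Transversality}

Let $k$ be an integer, to be chosen. The \emph{type} of a word $w=(h_1,\dots,h_n)$ with $n\ge2k$ records, for each of its first $2k$ letters, whether it lies in $\cU_f$ or in $\cU_g$. Four words of equal length form an \emph{admissible quadruple} if their types are, in order,
\[
f^{2k},\qquad f^kg^k,\qquad g^{2k},\qquad g^kf^k .
\]
Put $H_w^t=h_1^t\circ\dots\circ h_n^t$. For an admissible quadruple $(w_1,\dots,w_4)$ define
\[
\Psi(x,y,t)=\big(H^t_{w_i}(y)-x\big)_{i=1}^4\in(\TT^2)^4 .
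\]
We use the maximum norm over the four components, and write $|\Psi|$ for the distance to $0$.

\begin{lem}\label{lem.trans}
There are $k$ and $c_*\in(0,\frac1{10})$ such that the following holds for all sufficiently small $\cU_f,\cU_g,t_0$ and all admissible quadruples. If $|\Psi(x,y,t)|<c_*$ and $\dot y\in\cC^u_y\cup\{0\}$, then
\[
|D\Psi(\dot x,\dot y,\dot t)|\ge c_*|(\dot x,\dot y,\dot t)| .
\]
\end{lem}

\begin{proof}
Put $K=|\dot x|+|\dot t|+|D\Psi(\dot x,\dot y,\dot t)|$ and $Y=(\dot t_1V_f+\dot t_2V_g)\circ\Theta_t^{-1}$. For one of the four words, let $y_n=y$ and $y_{j-1}=h_j^t(y_j)$. Let $u_j$ be the derivative of $y_j$ in the direction $(\dot y,\dot t)$. Then $u_n=\dot y$, $|u_0|\le K$, and
\begin{equation}\label{eq.variation}
\begin{aligned}
u_{j-1}&=Dh^t_j\,u_j&&\text{if }h_j\in\cU_f,\\
u_{j-1}-Y(y_{j-1})&=Dh^t_j\,(u_j-Y(y_j))&&\text{if }h_j\in\cU_g.
\end{aligned}
\end{equation}
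In both cases $u_{j-1}=Dh_j^tu_j+O(K)$.

Decompose $u_j$ along two families of lines: the forward images of a line in $\cC^u_y$ containing $\dot y$, and the backward images of a line in $\cC^s_{y_0}$. These lines are uniformly transverse. The first component is $O(K)$ at $y_0$ and is contracted in backward time. The second vanishes at $y_n$ and is contracted in forward time. Summing geometric series gives
\begin{equation}\label{eq.bounded}
|u_j|\le CK\qquad(0\le j\le n),
\end{equation}
with $C$ independent of $n$ and $k$. In particular $|\dot y|\le CK$. So it suffices to bound $|D\Psi(\dot x,\dot y,\dot t)|$ from below when $K=1$.

Let $\omega<1$ be a hyperbolicity rate for $f$ and $g$. Write $o(1)$ for a quantity that tends to zero, for fixed $k$, when the neighborhoods shrink and $t_0$, $|\Psi|$ and $|D\Psi(\dot x,\dot y,\dot t)|$ tend to zero. Call a quantity \emph{small} if it is at most $C\omega^k+o(1)$, with $C$ independent of $k$. For $j\le2k$ we may compute $y_j$ and $u_j$ up to $o(1)$ by starting from $(x,\dot x)$ and replacing the letters in \eqref{eq.variation} by $f$ and $g$. We apply \eqref{eq.bounded} at $j=2k$ to each word in turn.

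The first word shows that $Df^{-2k}(x)\dot x$ is bounded. Hence $\dist(\dot x,E^u_f(x))$ and $|Df^{-k}(x)\dot x|$ are small.

For the second word, put $z=f^{-k}(x)$. Then $Dg^{-k}(z)\big(Df^{-k}(x)\dot x-Y(z)\big)$ is bounded. Together with the previous step, this shows that $\dist(Y(z),E^u_g(z))$ is small.

For the third word, put $v=\dot x-Y(x)$. Then $Dg^{-2k}(x)v$ is bounded. Hence $\dist(v,E^u_g(x))$ and $|Dg^{-k}(x)v|$ are small.

For the fourth word, put $z'=g^{-k}(x)$. Then $Df^{-k}(z')\big(Dg^{-k}(x)v+Y(z')\big)$ is bounded. Hence $\dist(Y(z'),E^u_f(z'))$ is small.

By the choice of $V_f$ and $V_g$,
\[
\dist(Y(z),E^u_g(z))+\dist(Y(z'),E^u_f(z'))\ge\tfrac\vartheta2(|\dot t_1|+|\dot t_2|)-o(1).
\]
So $|\dot t|$ is small. Then $\dot x$ has small distance to both $E^u_f(x)$ and $E^u_g(x)$, and by \textbf{(C3)} $|\dot x|$ is small. We conclude that $1=K\le C\omega^k+o(1)$.

Fix $k$ with $C\omega^k<\frac12$. Once the neighborhoods, $t_0$ and $|\Psi|$ are small enough, the last inequality forces a uniform lower bound on $|D\Psi(\dot x,\dot y,\dot t)|$.
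\end{proof}

Say that an admissible quadruple is \emph{$\delta$-degenerate at $t$} if $|\Psi(x,y,t)|\le\delta$ for some $x,y$.

\begin{lem}\label{lem.cover}
There is $\Lambda_1$ with the following property. Take an admissible quadruple of length at most $n$ and $0<\delta<c_*$. Then the set of $|t|<t_0$ at which it is $\delta$-degenerate is covered by $e^{\Lambda_1n}\delta^{-1}$ balls of radius $\delta$.
\end{lem}

\begin{proof}
The first and second derivatives of $\Psi$ are bounded by $e^{Cn}$. Cut its domain into $e^{C'n}$ small convex pieces, on each of which $\Psi$ and $D\Psi$ vary by less than $c_*/2$.

Consider a piece that meets $\Sigma=\{|\Psi|\le\delta\}$ at a point $(x,y,t)$, and fix a line $F\subset\cC^u_y$. Let $v$ be the difference of two points of $\Sigma$ in this piece. Let $v^\perp$ be its component orthogonal to the hyperplane $\RR^2\times F\times\RR^2$. By Lemma \ref{lem.trans},
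\[
2\delta\ge c_*|v-v^\perp|-e^{Cn}|v^\perp|-\tfrac{c_*}2|v| .
\]
Hence $|v|\le Ce^{Cn}(\delta+|v^\perp|)$.

Cut the piece into at most $C\delta^{-1}$ slabs of thickness $\delta$, parallel to the hyperplane. In each slab $\Sigma$ has diameter at most $Ce^{Cn}\delta$. Projecting to the $t$ coordinate proves the lemma.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Choose $c_0\in(0,1]$ with $(1-\beta^{2k})^{\lfloor n/2k\rfloor}\le e^{-c_0n}$ for all $n\ge2k$. Then choose $\Lambda_2$ with
\[
(\Lambda_2-\Lambda)(d_0-1)>\Lambda_1+4c_0 .
\]
Write $G^t_n$ for the backward walk with letters $h_j^t$. Let $\mathcal B_n$ be the set of $|t|<t_0$ for which there are $x,y$ with
\[
\PP\big(d(G^t_nx,y)<e^{-\Lambda_2n}\big)>2e^{-c_0n}.
\]
This set is open. Let $n$ be large, and put $\zeta=e^{-c_0n}/n$ and $\delta=e^{(\Lambda-\Lambda_2)n}$.

Fix $t\in\mathcal B_n$ and corresponding points $x,y$. Let $\Omega$ be the event above. Consider a prefix $(h_1,\dots,h_j)$, where $j$ is a multiple of $2k$ and $0\le j\le n-2k$. Call it \emph{branching} if the following holds for each of the four types: given the prefix, the probability that $\Omega$ occurs and the next $2k$ letters have that type is at least $\zeta$.

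We claim that a branching prefix exists. Otherwise, assign to each prefix the first type that fails. The words of $\Omega$ which follow the assigned type after some prefix have total probability at most $n\zeta$. Each type has probability at least $\beta^{2k}$, so the words which never follow it have probability at most $e^{-c_0n}$. This gives $\PP(\Omega)\le2e^{-c_0n}$, a contradiction.

Fix a branching prefix, of length $j$, and put $x'=G^t_jx$. If a word $w$ of length $n-j$ completes it to an element of $\Omega$, then $d(H^t_w(y),x')\le\delta$. Hence four independent random words of length $n-j$ form an admissible quadruple that is $\delta$-degenerate at $t$ with probability at least $\zeta^4$.

Let $\varpi$ be a finite measure on $\{|t|<t_0\}$ with $\varpi(B(t,r))\le r^{d_0}$ for all $t,r$. Sum over the possible lengths $n-j$, and use Fubini's theorem and Lemma \ref{lem.cover}. We get
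\[
\varpi(\mathcal B_n)\le n\,\zeta^{-4}e^{\Lambda_1n}\delta^{d_0-1}.
\]
This is summable by the choice of $\Lambda_2$. So the Borel set $\mathcal B=\limsup\mathcal B_n$ is null for every such $\varpi$. By Frostman's lemma, $\dim_H\mathcal B\le d_0$.

Now let $t\notin\mathcal B$. For large $j$ put $n=\lfloor j/\Lambda_2\rfloor$. Conditioning on the first $j-n$ steps gives
\[
\sup_{x,y}\PP\big(d(G^t_jx,y)<e^{-j}\big)\le2e^{-c_0n}.
\]
Thus $\mu_t$ is $\kappa$-diffuse with $\kappa=c_0/\Lambda_2$. The same $\kappa$ works for all smaller $\cU_f,\cU_g,t_0$. Shrink these until $C\eps(\mu_t)\le\kappa$ for all $\beta$-balanced $\mu$ and all $|t|<t_0$, where $C$ is the constant of Theorem \ref{thm.D}. Item (4) of that theorem completes the proof.
\end{proof}

\section{Unbounded densities}

\begin{proof}[Proof of Theorem \ref{thm.C}]
Fix a smooth vector field on $\TT^2$ that equals $-x$ near $0$, and let $F_u$ be its flow. For small $u>0$ put $f_u=f\circ F_u$ and $g_u=g\circ F_u$. There is a small $r_0>0$, independent of $u$, such that $f_u^{-1}$ and $g_u^{-1}$ are linear on $B(0,r_0)$, with Jacobian $e^{2u}$. We also require $e^\Lambda r_0<\frac14$.

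Given a probability measure $\tau$ on $B(0,u)$, let
\[
\mu=\frac12\sum_{h\in\{f_u,g_u\}}\Big(e^{-u}\delta_h+(1-e^{-u})\int\delta_{h+z}\,d\tau(z)\Big).
\]
For small $u$ this measure is $\frac12$-balanced on any prescribed neighborhoods, and $2u\le\eps(\mu)\le Cu$. Below, constants $c_u>0$ may depend on $u$ and $\tau$.

\emph{Step 1: long ellipses.} Let $S$ be an ellipse centered at $0$ whose major semi-axis lies in $[r_0,e^\Lambda r_0]$. Normalized area $\sigma$ on $S$ satisfies $\sigma(B(x,r))\le Cr$. Write $\rho=L^n1+\sum_{j\ge n}\psi_j$. For $u$ so small that $2\beps<ab$, Proposition \ref{prop.key} and \eqref{eq.weights} give
\[
\int\rho\,d\sigma\ge e^{-\beps n}-Ce^{(\beps-ab)n}.
\]
The right side is positive for a fixed large $n$. Hence $\nu(S)\ge c_um(S)$.

\emph{Step 2: the fixed point.} By stationarity, every Borel set $S$ satisfies
\[
\nu(S)\ge\tfrac12e^{-u}\big(\nu(f_u^{-1}S)+\nu(g_u^{-1}S)\big).
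\]
Start with $S=B(0,r)$, where $r<r_0$. Repeat this inequality along each branch until the major semi-axis of the resulting ellipse first reaches $r_0$.

By \textbf{(C2)} this produces a finite binary tree. Each leaf has depth $n\ge\log(r_0/r)/\Lambda$. It carries the coefficient $2^{-n}e^{-un}$ and an ellipse of area $\pi r^2e^{2un}$, to which Step 1 applies. The numbers $2^{-n}$ add up to $1$ over the leaves. Therefore, with $\alpha=u/(2\Lambda)$,
\[
\nu(B(0,r))\ge c_ur^{2-2\alpha}.
\]

\emph{Step 3: spreading the singularity.} Let $Z\subset B(0,u)$ be a self-similar Cantor set of dimension $\alpha$. Let $\tau$ be its natural measure, so that $\tau(B(z,r))\ge c_ur^\alpha$ for $z\in Z$ and small $r$. The Anosov map $f_u$ is transitive. After a small translation, we may thus assume that $Z$ contains a point $z_0$ whose forward $f_u$-orbit is dense.

For $z\in Z$ and small $r$, stationarity and Step 2 give
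\[
\nu(B(z,r))\ge\tfrac12(1-e^{-u})\,\tau(B(z,r/2))\,\nu\big(f_u^{-1}B(0,r/2)\big)\ge c_ur^{2-\alpha}.
\]
Since $\nu\ge\frac12e^{-u}(f_u)_*\nu$, the same bound holds at each point $f_u^j(z_0)$, with a constant depending on $j$. Thus $\rho=+\infty$ on a dense set containing $Z$. As $\alpha\ge c\eps$, this proves (2).

If $\rho$ were in $L^p$ near one of these points $z$, H\"older's inequality would give $\nu(B(z,r))=O(r^{2-2/p})$. This is impossible for $p>2/\alpha$, which proves (1). The proof of (1) applies equally to $\tau=\delta_{z_0}$, for which $\mu$ has four atoms.
\end{proof}

\end{document}
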